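\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Rem}[equation]{Remark}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\RR}{\mathbf R}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Generic Morse index bounds for simple closed geodesics on Finsler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M^2$ be a closed orientable surface with a Riemannian metric or, more generally, a reversible Finsler metric. The {\it Morse index} of a closed geodesic is the largest dimension of a space of normal variations on which the second derivative of length is negative definite. For a geodesic that is not closed, one allows only compactly supported variations. A geodesic is {\it stable} if its index is zero, which happens exactly when it has no conjugate points. We call a complete geodesic {\it simple} if it never crosses itself transversally. A {\it geodesic lamination} is a closed set that is a disjoint union of simple geodesics, its leaves.

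Colding and Hingston \cite{CH1} constructed, on every such surface, a Riemannian metric with simple closed geodesics of arbitrarily large index and a geodesic lamination with infinitely many unstable leaves. The question behind their example is whether this can happen for a generic metric. We show that for Finsler metrics, in the $C^2$ topology, it cannot:

\begin{Thm}\label{t:main}
On any $M^2$, the space of smooth reversible Finsler metrics has a $C^2$-open and $C^2$-dense subset with the following property. For each metric in it there is a number $I$ such that every simple closed geodesic has Morse index at most $I$, and every geodesic lamination has at most $I$ unstable leaves.
\end{Thm}

It is suggested in \cite{CH1} that an index bound should come from a nondegeneracy condition on noncompact simple geodesics. The condition we use is
\begin{equation}\tag{J}
\text{no stable simple geodesic has a nonzero bounded normal Jacobi field.}
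\end{equation}
Theorem \ref{t:main} is a consequence of the next two results. The first applies in particular to Riemannian metrics.

\begin{Thm}\label{t:open}
If a metric satisfies (J), then so do all metrics in a $C^2$-neighborhood of it. The conclusions of Theorem \ref{t:main} hold on such a neighborhood with a single $I$.
\end{Thm}

\begin{Thm}\label{t:dense}
On any $M^2$, every smooth reversible Finsler metric is a $C^2$-limit of smooth reversible Finsler metrics that satisfy (J).
\end{Thm}

The proofs also show that the stable simple geodesics of these metrics are as sparse as the simple geodesics of a hyperbolic surface; cf.\ \cite{BS}.

\begin{Cor}\label{c:sparse}
If (J) holds, then the stable simple geodesics are uniformly strictly stable, and their union has Hausdorff dimension at most one. The number of stable simple closed geodesics of length at most $L$ is bounded by a polynomial in $L$.
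\end{Cor}

The closest earlier result is in \cite{CH2}. For a generic Riemannian metric, it bounds the index of any family of simple closed geodesics whose limit laminations all have {\it closed ends}, meaning that each end of each noncompact leaf spirals into a closed geodesic. The same paper shows that on every surface there is an open set of metrics having limit laminations without closed ends. Condition (J) is the variational Kupka--Smale condition of \cite{CH2} with the restriction to closed ends removed. To our knowledge, Theorem \ref{t:main} is the first generic bound that covers all simple closed geodesics.

These questions arose from a problem of Pitts and Rubinstein \cite{PR} on embedded minimal tori in $\mathbf S^3$. For minimal surfaces of fixed genus, examples without index bounds are given in \cite{CH1}, \cite{HNR}, \cite{CD}. Qiu and Yin \cite{QY} recently found an open set of metrics on $\mathbf{RP}^3$ whose lifts to $\mathbf S^3$ have embedded minimal spheres of unbounded index.

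Generic nondegeneracy has been studied for globally minimizing orbits. Le Calvez \cite{LC} proved that the Aubry--Mather sets of a generic twist map are hyperbolic for an open and dense set of rotation numbers. Contreras, Figalli and Rifford \cite{CFR} proved $C^2$-generic hyperbolicity of the Aubry set on surfaces. Minimization is of no help here. The laminations that matter are only locally minimizing, and they are created and destroyed in saddle-node bifurcations. On the sphere there are no globally minimizing geodesics at all.

Two limits of our results should be stated at once. First, the perturbations in Theorem \ref{t:dense} are not Riemannian, and we do not prove that (J) is dense among Riemannian metrics; see Remark \ref{r:riem}. Second, Theorem \ref{t:dense} is false in the $C^\infty$ topology. By KAM theory, every metric sufficiently $C^\infty$-close to a flat torus has a geodesic foliation whose leaves carry bounded Jacobi fields.

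Here is the idea of the proof of Theorem \ref{t:dense}. A perturbation that is tiny in $C^1$, but of definite size in $C^2$, barely moves the geodesics and adds a potential to their Jacobi operators. A positive potential removes the bounded Jacobi fields from the stable geodesics, but it causes two difficulties.

The first is that it turns some unstable geodesics into degenerate stable ones. In Section \ref{s:linear} we remove these by letting the potential jump. This is possible because a simple geodesic passes near an unstable arc only once.

The second is that the potential is the second derivative of a small function, and so has mean zero. In Section \ref{s:metrics} we concentrate its negative part in thin strips that stable geodesics cannot enter. At the edges of the strips the potential takes all intermediate values, and degenerate geodesics could reappear there. We show that the surviving geodesics form a set of transverse dimension zero, and we move the edges into its gaps. Piecewise quadratic potentials, and narrow wells as obstructions to invariant curves, are classical tools for twist maps; see \cite{Pe}, \cite{Ma}, \cite{He}.

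Throughout, a {\it metric} is a smooth reversible Finsler metric $F$, and $H$ is its dual norm on $T^*M$. The $C^k$ topology is that of $C^k$ convergence of $H$ on a fixed circle bundle. For $k=2$ this is equivalent to $C^2$ convergence of $F$, and on Riemannian metrics it is the usual topology. Geodesics are complete and have unit speed.

\section{Index of Jacobi operators along simple geodesics}\label{s:index}

In this section we prove Theorem \ref{t:open}. Let $Y$ be the bundle of rays in $T^*M$, identified with $\{H=1\}$. We regard geodesics as orbits in $Y$, and write $v\mapsto -v$ for reversal. Let $\cS\subset Y$ be the union of the simple geodesics, and $\cS_0\subset\cS$ the union of the stable ones. Both sets are compact and invariant. If metrics converge in $C^1$ to a smooth metric, then their geodesics converge, and limits of simple geodesics are simple. If they converge in $C^2$, then their Jacobi fields converge as well.

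The linearized flow preserves the contact planes of $Y$. Choose a symplectic frame for these planes whose second vector is {\it vertical}, that is, tangent to the fiber of $Y\to M$. A Jacobi field is then a solution of
\begin{equation}\label{e:jac}
u'=Bu+Aw\,,\qquad w'=-Ku-Bw\,,
\end{equation}
where $u$ is the normal displacement. The coefficients $A>0$, $B$, $K$ are continuous functions on $Y$ that depend continuously on the metric in $C^2$. The second derivative of length is
\begin{equation}
Q(u)=\int \Big(\frac{(u'-Bu)^2}{A}-Ku^2\Big)\,dt\,.
\end{equation}
In the Riemannian case one can take $A=1$, $B=0$, and $K$ the Gauss curvature. We refer to a solution by its first component. If that component is bounded on a half-line, then so is $w$.

We will need a slightly more general operator. A {\it point potential} $c$ consists of numbers $|c_j|\le1$ placed at times $t_j$, which are separated by a fixed positive distance. Set
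\[
Q_c(u)=Q(u)+\sum_j c_j\,u(t_j)^2\,,
\]
where $u$ has compact support. A {\it solution} of $Q_c$ satisfies \eqref{e:jac} between the $t_j$, and $w$ jumps by $c_ju(t_j)$ at $t_j$. If $J$ is a solution and $f$ is Lipschitz with compact support, then integration by parts gives
\begin{equation}\label{e:ground}
Q_c(fJ)=\int \frac{J^2\,(f')^2}{A}\,dt\,.
\end{equation}
Hence $Q_c\ge0$ on any interval where some solution has no zeros. Also, a solution whose Cauchy data are nearly vertical changes sign nearby. So there is a uniform constant $C$ such that
\begin{equation}\label{e:ric}
|w(t)|\le C\,|J(t)|\qquad\text{if $J$ has no zero in $[t-1,t+1]$.}
\end{equation}

The following lemma is a version of standard facts about geodesics without conjugate points; cf.\ \cite{Eb}. Put $f_k(t)=\max\{0,1-|t|/k\}$.

\begin{Lem}\label{l:bounded}
Suppose that $Q_c\ge0$, and let $J$ be a nonzero solution.
\begin{enumerate}
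\item If $J$ is bounded on a half-line, then it does not vanish at the endpoint.
\item If $J$ is bounded on $\RR$, then it has no zeros, $|J(t)|\le C|J(s)|$ for $|t-s|\le 1$, and $\inf\{Q_c(u)\mid u(0)=1\}=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose that $J$ is bounded on $[0,\infty)$ and $J(0)=0$. Let $\phi_k$ equal $f_kJ$ on $[0,\infty)$ and zero elsewhere. As in \eqref{e:ground}, $Q_c(\phi_k)\to0$. If $\psi$ is a test function with $\psi(0)=1$, then $Q_c(\phi_k,\psi)\to -w(0)\ne0$. This contradicts the Cauchy--Schwarz inequality for $Q_c$, and proves (1). Part (2) follows from (1), \eqref{e:ric}, and \eqref{e:ground} with $f=f_k$.
\end{proof}

\begin{Lem}\label{l:once}
Suppose that the geodesic through $v$ is unstable. Then $v$ has a neighborhood $U$ with the following properties, for all metrics $C^2$-close to the given one. A simple geodesic passes through $U\cup-U$ at most once, or once per period if it is closed. At most one leaf of a geodesic lamination meets $U\cup -U$.
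\end{Lem}

\begin{proof}
By Sturm comparison there is a $T$ such that every nonzero Jacobi field along the geodesic changes sign in $(-T,T)$. Consider a sequence of metrics converging in $C^2$. In each take two geodesics whose initial data tend to $v$ and which do not differ by a short time shift. Along a subsequence, their normalized difference converges to a nonzero Jacobi field. So the two geodesics eventually meet, and by uniqueness they meet transversally.

Take for $U$ a small flow box about $v$. Two geodesics starting in $U$ then either cross or differ by a short time shift. Since no geodesic is a time shift of its own reverse, the lemma follows.
\end{proof}

\begin{proof}
(of Theorem \ref{t:open}).
Suppose that metrics violating (J) converge in $C^2$. Normalize the bounded Jacobi fields so that $\sup|J|=1$ and $|J(0)|\ge1/2$. Passing to a limit shows that the limit metric violates (J). Thus (J) is an open condition.

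Now assume (J). We claim that there is a $\lambda>0$ with
\begin{equation}\label{e:gap}
Q(u)\ge\lambda\int u^2\qquad\text{along every geodesic in $\cS_0$.}
\end{equation}
If not, there are arcs in $\cS_0$, with lengths tending to infinity, whose first Dirichlet eigenvalues tend to zero. Scale and translate the eigenfunctions so that they have maximum $1$ at time $0$. A subsequence converges to a nonzero Jacobi field along a geodesic in $\cS_0$. This field is either bounded on $\RR$, or bounded on a half-line and zero at the endpoint. The first case is excluded by (J) and the second by Lemma \ref{l:bounded}.

Fix $T$ large. On a line, or on a circle of length at least $4T$, choose points $s_i$ with spacing between $T/2$ and $T$. Choose functions $\chi_i$ supported in $[s_i-T,s_i+T]$ with $\sum\chi_i^2=1$ and $\sum(\chi_i')^2/A\le\lambda/4$. This can be done for all nearby metrics at once. Then
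\begin{equation}\label{e:ims}
Q(u)\ \ge\ \sum_i Q(\chi_iu)-\frac\lambda4\int u^2\,.
\end{equation}

By \eqref{e:gap} there is an open set $O\supset\cS_0$ such that $Q(u)\ge\frac\lambda2\int u^2$ whenever the geodesic starts in $O$ and $u$ is supported in $[-T,T]$. This too holds for all nearby metrics. Cover the compact set $\cS\setminus O$ by sets $U_1,\dots,U_m$ from Lemma \ref{l:once}. For nearby metrics, all simple geodesics still lie in $O\cup U_1\cup\dots\cup U_m$.

Consider a simple closed geodesic of length at least $4T$ in such a metric. At most $m$ of the points $s_i$ lie outside $O$. The interval about each of these has at most $m'$ Dirichlet eigenvalues below $\lambda/2$, where $m'$ is a uniform constant. By \eqref{e:ims}, $Q$ is positive on a subspace of codimension at most $mm'$. Closed geodesics of length less than $4T$ clearly have bounded index.

Finally, a geodesic that stays in $O$ is stable by \eqref{e:ims}. So each unstable leaf of a lamination meets some $U_l$, and there are at most $m$ such leaves.
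\end{proof}

Corollary \ref{c:sparse} follows from \eqref{e:gap} and from Lemma \ref{l:dim} below, applied to $\cS_0$.

\section{Point potentials without degenerate geodesics}\label{s:linear}

We now begin the proof of Theorem \ref{t:dense}. Call a metric {\it bumpy} if all its simple closed geodesics are nondegenerate. Bumpy metrics are dense; see \cite[\S3]{RT}. For simple closed geodesics this also follows by applying the Sard--Smale theorem to conformal changes $e^fF$, and these preserve reversibility. From now on, fix a bumpy metric $F$.

Let $\Sigma=-\Sigma\subset Y$ be a finite union of small disjoint closed disks transverse to the flow, none of which meets its own mirror image. We choose it so that every orbit meets a compact set $\Sigma'=-\Sigma'\subset\Int\Sigma$ in each time interval of length $1$. We identify $z$ with $-z$, and make every construction symmetrically. The times $t_j$ at which a geodesic meets $\Sigma$ are its {\it visits}.

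On each disk, project the vertical direction along the flow. Choose area-preserving coordinates $(x,y)$ such that $x$ is constant in that direction. By the Hamiltonian flow box theorem, these extend to symplectic coordinates $(x,y,\tau,h)$ near the disk, in which $h=H-1$ and the flow is $\partial_\tau$. Scale the frame of Section \ref{s:index} symmetrically, so that $|u|=|dx|$ along $\Sigma$. The jump $w\mapsto w+cu$ at a visit is then the shear
\begin{equation}\label{e:shear}
(dx,dy)\mapsto(dx,\ dy+c\,dx)\,.
\end{equation}

A {\it rule} $\cR$ is a finite family of continuous functions $g_i:E_i\to[0,1]$, where the $E_i\subset\Sigma$ are compact and their relative interiors cover $\Sigma$. Its set of {\it values} at $z$ is the finite set
\[
\cR(z)=\{g_i(z)\mid z\in E_i\}\,.
\]
The graph of $\cR$ is compact. We say that $\cR$ vanishes at $z$ if $\cR(z)=\{0\}$. All our rules will vanish outside a fixed compact subset of $\Int\Sigma$.

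A {\it marking} of a geodesic is a point potential with $c_j\in\cR(z_j)$ at each visit $z_j$. A marked simple geodesic is {\it critical} if $Q_c\ge0$ and $Q_c$ has a nonzero bounded solution $J$. By Lemma \ref{l:bounded} there is a constant $C_0$, independent of the rule, such that each critical geodesic has a visit $z_j\in\Sigma'$ with $\sup|J|\le C_0|J(t_j)|$. We call any such $z_j$ a {\it peak}, and write $Z(\cR)$ for the set of all peaks.

Markings, the inequality $Q_c\ge 0$, and normalized bounded solutions all pass to limits. Therefore:
\begin{equation}\label{e:usc}
\begin{minipage}{0.85\textwidth}
$Z(\cR)$ is compact. If the graph of $\cR'$ lies in a small enough neighborhood of the graph of $\cR$, then $Z(\cR')$ lies in any prescribed neighborhood of $Z(\cR)$.
\end{minipage}
\end{equation}

\begin{Pro}\label{p:rule}
Let $0<b\le1$. There are a compact set $N\subset\Int\Sigma$, a number $0<a\le b/2$, and a rule $\cR$ with the following properties. The rule has values in $[0,2a]$ and vanishes outside a compact subset of $\Int N$. Moreover:
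\begin{enumerate}
\item No marked simple geodesic is critical.
\item Let $c$ be any point potential at the visits of a geodesic, with all $c_j\le2a$. If $c_j\le-b$ at some visit to $N$, then $Q_c$ takes a negative value.
\end{enumerate}
\end{Pro}

\begin{proof}
Let $Z_0$ be the set of peaks of the zero rule. By Lemma \ref{l:bounded}, the geodesic starting at any point of $Z_0$ has a test function $u$ with $u(0)=1$ and $Q(u)<b/2$. By compactness there are a compact neighborhood $N\subset\Int\Sigma$ of $Z_0$ and a number $0<a\le b/2$ such that the geodesic starting at any point of $N$ has a test function with
\[
u(0)=1\,,\qquad Q(u)+2a\sum_ju(t_j)^2<b\,.
\]
This gives (2). By \eqref{e:usc}, we can decrease $a$ so that every rule with values in $[0,2a]$ that vanishes outside $N$ has all its peaks in $\Int N$.

\smallskip
{\sc Stable geodesics.} Let $\cR_0$ consist of the single function $a\chi$. Here $0\le\chi\le1$ is continuous, has compact support in $\Int N$, and equals $1$ on $Z_0$. Suppose that a stable geodesic is critical for $\cR_0$, with bounded solution $J$. By \eqref{e:ground},
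\[
Q(f_kJ)+\sum_jc_j\,f_k(t_j)^2J(t_j)^2\to0\,.
\]
All terms are nonnegative and $J$ has no zeros, so every $c_j$ is zero. Then $J$ is a bounded Jacobi field, and the geodesic has a visit to $Z_0$. At that visit $c_j=a$, a contradiction. Thus every geodesic that is critical for $\cR_0$ is unstable.

\smallskip
{\sc Unstable geodesics that are not closed.} An unstable simple closed geodesic is isolated in $\cS$. Indeed, a nearby simple geodesic returns to the set $U$ of Lemma \ref{l:once} after about one period. It is therefore closed, with nearly the same length, and by nondegeneracy it is the same geodesic. So the set $X$ obtained from $\cS$ by removing all unstable closed geodesics is compact.

Cover $Z(\cR_0)\cap X$ by the interiors of compact sets $P_1,\dots,P_m$. We can arrange that $P_k\subset U_k\subset\Int N$, where $U_k$ is open in $\Sigma$, all geodesics through $U_k$ are unstable, and each geodesic in $X$ visits $U_k$ at most once. We will construct rules $\cR_1,\dots,\cR_m$ such that
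\begin{equation}\label{e:induct}
Z(\cR_k)\cap X\subset\Int P_{k+1}\cup\dots\cup\Int P_m\,,
\end{equation}
and such that $\cR_k$ has the single value $a\chi$ outside $U_1\cup\dots\cup U_k$.

Suppose that $\cR_{k-1}$ is given. By \eqref{e:usc} there is an $\epsilon\in(0,a/m)$ such that, after any changes of the values by at most $\epsilon$, the peaks in $X$ still lie in $\bigcup_{i\ge k}\Int P_i$.

Let $z\in P_k\cap X$, and start the geodesic at $z$. It has only finitely many $\cR_{k-1}$-markings, since it visits each $U_i$ at most once. Fix one of them, and add a number $e$ to the potential at $z$. This adds $e$ to $\inf\{Q_c(u)\mid u(0)=1\}$. By Lemma \ref{l:bounded}, that infimum is zero for a critical geodesic. So at most one value of $e$ makes the marked geodesic critical. We can therefore choose $e(z)\in(0,\epsilon)$ for which none of the finitely many markings becomes critical.

Passing to limits as in \eqref{e:usc}, we see that $z$ has a compact neighborhood $W(z)\subset U_k$ with the following property. If $z'\in W(z)\cap X$ and we add $e(z)$ at $z'$ to any $\cR_{k-1}$-marking of the geodesic through $z'$, then $z'$ is not a peak.

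Choose finitely many of these neighborhoods, $W_1,\dots,W_p$, whose interiors cover $P_k\cap X$. Let $e_1,\dots,e_p$ be the corresponding numbers. Choose also a compact set $W_0$, disjoint from $P_k\cap X$, such that the interiors of $W_0,\dots,W_p$ cover $\Sigma$. Put $e_0=0$ and
\[
\cR_k(z)=\{c+e_l\mid c\in\cR_{k-1}(z),\ z\in W_l\}\,.
\]
This is a rule. The geodesic through a point $z\in P_k\cap X$ visits $U_k$ only at $z$. So each of its $\cR_k$-markings is obtained from an $\cR_{k-1}$-marking by adding some $e_l$ at $z$, where $l\ge1$ and $z\in W_l$. Hence $z$ is not a peak, and \eqref{e:induct} follows.

\smallskip
{\sc Unstable closed geodesics.} The compact set $Z(\cR_m)$ is disjoint from $X$. It therefore consists of finitely many isolated points of $\cS\cap\Sigma$, and only finitely many geodesics are critical for $\cR_m$. All of them are closed and unstable. Multiply $\cR_m$ by a continuous function with values in $[0,1]$ that vanishes at their visits and equals $1$ on the rest of $\cS\cap\Sigma$. These geodesics now carry only the zero marking, so they are not critical. The markings of all other simple geodesics are unchanged. The resulting rule $\cR$ satisfies (1).
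\end{proof}

\section{Metrics with Morse index bounds}\label{s:metrics}

In this section we realize the rule of Proposition \ref{p:rule} by a metric, and so prove Theorem \ref{t:dense}.

Fix $\delta>0$ so small that the flow boxes $\{|\tau|\le\delta\}$ over the disks are disjoint. We also require that no nonzero solution of any $Q_c$ has two zeros in one box. Let $\beta_1,\beta_2\ge0$ be smooth functions of $\tau$ with integral $1$, supported in $(-\delta,0)$ and $(0,\delta)$ respectively.

Let $G,\Phi$ be smooth functions with compact support in $\Int\Sigma$. In one box of each mirror pair, replace the hypersurface $\{h=0\}$ by
\[
\{h=\beta_1(\tau)\,G(x,y)+\beta_2(\tau)\,\Phi(x,y)\}\,,
\]
and in the other box by the mirror image of this. If $G$ and $\Phi$ are small in $C^2$, the new hypersurface is still fiberwise strongly convex and symmetric. So it defines a metric $F[G,\Phi]$. For $k=1,2$, the $C^k$ distance from this metric to $F$ is at most a fixed multiple of $\|G\|_{C^k}+\|\Phi\|_{C^k}$. In a box, its geodesics satisfy
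\begin{equation}\label{e:ode}
\frac{dx}{d\tau}=-\beta_1G_y-\beta_2\Phi_y\,,\qquad
\frac{dy}{d\tau}=\beta_1G_x+\beta_2\Phi_x\,.
\end{equation}
Passages through the mirror boxes are treated by reversing the geodesic.

The {\it position} of a passage through a box is the value of $(x,y)$ at $\tau=0$. Its {\it kick} is $c^G+c^\Phi$, where
\[
c^G=\int\beta_1G_{xx}\,d\tau\,,\qquad c^\Phi=\int\beta_2\Phi_{xx}\,d\tau\,.
\]

Fix a small $b>0$, and let $N$, $a$, $\cR$ be given by Proposition \ref{p:rule}. Our perturbations will have $\|G\|_{C^2}+\|\Phi\|_{C^2}\le Cb$ with $C$ an absolute constant. Since $b$ is arbitrary, it suffices to find one of them that satisfies (J).

\begin{Lem}\label{l:limit}
Let $G_n,\Phi_n$ be supported in $N$, with $C^2$ norms at most $Cb$. Suppose that they tend to zero in $C^1$, and that their $xy$ and $yy$ derivatives tend to zero uniformly. Let $\gamma_n$ be a simple geodesic of $F[G_n,\Phi_n]$. Then a subsequence converges to a simple geodesic $\gamma$ of $F$, and the kicks converge to a point potential $c$ on $\gamma$. Moreover:
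\begin{enumerate}
\item If each $\gamma_n$ is stable, then $Q_c\ge0$.
\item If each $\gamma_n$ has a nonzero bounded Jacobi field, then the time origins can be chosen so that $Q_c$ has a nonzero bounded solution.
\end{enumerate}
\end{Lem}

\begin{proof}
The metrics converge to $F$ in $C^1$, which gives $\gamma$. Outside the boxes they equal $F$. By \eqref{e:ode}, the linearized flow across a box converges to the shear \eqref{e:shear}, with $c$ the limit of the kicks. So outside the boxes, Jacobi fields along $\gamma_n$ converge to solutions of $Q_c$.

For (2), put the origin at a time outside the boxes where $|(u,w)|$ is at least half of its supremum over such times. Then normalize and pass to the limit.

For (1), take an arbitrarily negative time $t_0$ outside the boxes. The Jacobi field along $\gamma_n$ with $(u,w)(t_0)=(0,1)$ is positive for $t>t_0$. So for $t>t_0$ the limit solution $J$ is nonnegative outside the boxes. It is then nonnegative inside them too, by the choice of $\delta$. A nonzero solution changes sign at each zero, so $J>0$ on $(t_0,\infty)$. Now use \eqref{e:ground}.
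\end{proof}

We next construct the perturbations. The first function $G$ will be a smoothed sawtooth, whose second derivative follows the rule except in thin negative wells. The second function $\Phi$ will widen the wells, so that they cover the regions where $G$ was smoothed. The advantage of using two functions is that $\Phi$ changes nothing outside the widened wells.

\smallskip
{\sc The cells.} Let $n$ be large. In each disk, tile the $(x,y)$-plane by rhombi with horizontal diagonal $2/n^2$ and vertical diagonal $2/n$. By Lemma \ref{l:holes} below, $\cS\cap\Sigma$ is nowhere dense. So we can move the vertices slightly to make them lie outside $\cS$, keeping the edges straight with $|dx/dy|\le2/n$. The resulting quadrilaterals are the {\it cells}. About the vertices choose small disjoint closed disks that miss $\cS$. These are the {\it holes}.

If $\cR$ vanishes on a cell $D$, put $c_D=0$. Otherwise $D$ lies in $\Int N$ and in one of the sets $E_i$, provided $n$ is large, and we put $c_D=g_i(z_D)$ for some $z_D\in D$. Then
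\begin{equation}\label{e:cells}
\text{if cells $D_n$ shrink to $z$ as $n\to\infty$, every limit point of $c_{D_n}$ is in $\cR(z)$.}
\end{equation}

Call $D$ {\it active} if $c_D>0$. Round off the left and right corners of each active cell, so that it becomes $\{\varphi_-(y)\le x\le\varphi_+(y)\}$ with $\varphi_\pm$ smooth and $|\varphi_\pm'|\le2/n$. Let $0\le\chi_D(y)\le1$ be a smooth cutoff that vanishes near the top and bottom vertices. We arrange that the rounding, and the part of $D$ where $\chi_D\ne1$, lie in the disks concentric with the holes and of half their radius.

\smallskip
{\sc The sawtooth.} For an active cell, let $\psi_D$ be the $C^{1,1}$ function of period $1$ with $\psi_D(0)=\psi_D'(0)=0$ and
\[
\psi_D''=\begin{cases}c_D&\text{on }(\alpha,1-\alpha)\,,\\ -2b&\text{on }(-\alpha,\alpha)\,,\end{cases}
\qquad\text{where }\ \alpha=\frac{c_D}{4b+2c_D}\,.
\]
Let $r$ be the reciprocal of a large integer. On $D$ put $q=\varphi_+-\varphi_-$, $s=(x-\varphi_-)/q\in[0,1]$, and
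\[
V=\chi_D(y)\,q(y)^2\,r^2\,\psi_D(s/r)\,.
\]
Extending $V$ by zero outside the active cells gives a $C^{1,1}$ function.

The {\it wells} are the closed strips in the active cells, over the support of $\chi_D$, on which $\psi_D''(s/r)=-2b$. Each well has two {\it sides}, which are curves $x=\varphi(y)$ of constant $s$. In particular, the left and right boundaries of an active cell are sides of wells. The wells, and the strips between them, have horizontal width at least $\rho r$, where $\rho>0$ does not depend on $r$.

From here on, the constants in $O(\cdot)$ may depend on $n$ and the cells, but not on $r$ or on the parameters $\ell,\sigma$ introduced below. Direct differentiation gives
\[
|\nabla V|=O(r)\,,\qquad V_{xx}=\chi_D\,\psi_D''(s/r)\,,\qquad |V_{xy}|+|V_{yy}|\le Cb/n+O(r)\,.
\]
Also, the derivative of $V$ along the curves of constant $s$ is $O(r^2)$.

Let $G$ be the mollification of $V$ by a nonnegative kernel of radius $r^2$. It satisfies the same bounds as $V$, and $|\nabla G-\nabla V|=O(r^2)$. Outside the holes we have $G_{xx}=-2b$ in a well, and $G_{xx}=c_D$ in the rest of a cell $D$, except within horizontal distance $2r^2$ of a side.

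By \eqref{e:ode}, a geodesic moves by $O(r)$ while $-\delta\le\tau\le0$. Suppose that it stays outside the holes and is within $O(r)$ of a side $x=\varphi(y)$. The curves of constant $s$ near it have slope $\varphi'+O(r)$. This is also true in the adjacent cell when the side is an edge. Therefore
\begin{equation}\label{e:drift}
\frac{d}{d\tau}\big(x-\varphi(y)\big)=-\beta_1\,(G_y+\varphi'G_x)=O(r^2)\qquad\text{for }\tau\le 0\,.
\end{equation}

\smallskip
{\sc Widening the wells.} Let $r^{3/2}\le\ell\le2r^{3/2}$ and $0<\sigma<r^2$. For each side of each well, let $d=\pm(x-\varphi(y))$ be the signed horizontal distance from that side, positive toward the well.

Let $0\le\vartheta\le1$ be smooth, supported in $[-\ell,2\ell]$, and equal to $1$ on $[-\ell+\sigma,\ell]$. Let $g$ vanish for $d\le-\ell$ and satisfy $g''=-2b\vartheta$. Let $\zeta$ be a cutoff at scale $\rho r$, equal to $1$ for $d\le\rho r/4$ and to $0$ for $d\ge\rho r/3$. Since $g'=O(r^{3/2})$,
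\[
(\zeta g)'=O(r^{3/2})\,,\qquad (\zeta g)''=-2b\,\vartheta+O(r^{1/2})\,.
\]
Define
\[
\Phi=\sum_{\rm sides}\chi_D(y)\,\zeta(d)\,g(d)\,.
\]
For small $r$, at most two terms are nonzero at any point. Outside the holes, two terms overlap only when their sides lie on a common edge of two cells. Thus outside the holes $\Phi$ is locally a function of a single $d$, and by \eqref{e:ode} this $d$ is constant along geodesics while $0\le\tau\le\delta$. We also have $|\Phi_{xx}|\le 4b+O(r^{1/2})$ and $|\Phi_{xy}|+|\Phi_{yy}|\le Cb/n+O(r^{1/2})$.

Let $\Omega_\ell$ be the set of points at horizontal distance less than $\ell$ from a well. The function $\Phi$ vanishes outside $\Omega_\ell$. Write
\[
F_n=F[G,0]\,,\qquad F_{n,\ell,\sigma}=F[G,\Phi]\,.
\]
As $r\to0$ these metrics converge to $F$ in $C^1$, uniformly in $\ell$ and $\sigma$. Since the holes miss $\cS$, their simple geodesics avoid the holes throughout the boxes once $r$ is small.

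We now fix $r=r_n$ so small that this holds, that $G$ and $\Phi$ are supported in $N$, and that the error terms above total less than $1/n$. We also require $r^{3/2}$ to be much larger than the drift in \eqref{e:drift}. Lemma \ref{l:limit} then applies to any sequence of these metrics with $n\to\infty$.

\begin{Lem}\label{l:kicks}
Consider a passage, with position $z$, of a simple geodesic of $F_n$ or $F_{n,\ell,\sigma}$.
\begin{enumerate}
\item We always have $c^G\le2a$ and $c^\Phi\le1/n$.
\item If $z\notin\Omega_{r^{3/2}}$, then $c^G=c_D$ for a cell $D$ containing $z$.
\item For $F_{n,\ell,\sigma}$, if $z\in\Omega_{\ell-\sigma}$, then $c^G+c^\Phi\le-b+1/n$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) follows from the formulas for $V_{xx}$ and $(\zeta g)''$. In (2), by \eqref{e:drift}, the geodesic stays at horizontal distance more than $2r^2$ from the wells while $\tau\le0$. So $G_{xx}=c_D$ along it.

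In (3) there are two cases. If $-\ell+\sigma\le d\le\ell$ for some side, then $c^\Phi\le-2b+1/n$, while $c^G\le2a\le b$. Otherwise $z$ lies in a well, at distance more than $\ell$ from both its sides. Then $c^G=-2b$ by \eqref{e:drift}, while $c^\Phi\le 1/n$.
\end{proof}

\begin{Lem}\label{l:forbid}
For $n$ large and all $\ell,\sigma$, no stable simple geodesic of $F_{n,\ell,\sigma}$ has a position in $\Omega_{\ell-\sigma}$.
\end{Lem}

\begin{proof}
Otherwise, take counterexamples with $n\to\infty$ and put such a position at time $0$. Lemmas \ref{l:limit} and \ref{l:kicks} give a geodesic of $F$ and a point potential with $Q_c\ge0$, with all $c_j\le2a$, and with $c_0\le-b$ at a point of $N$. This contradicts Proposition \ref{p:rule}(2).
\end{proof}

For fixed large $n$, let $\Lambda_n\subset Y$ be the union of all limits of stable simple geodesics of metrics $F_{n,\ell_i,\sigma_i}$ with $\sigma_i\to0$. By a diagonal argument, $\Lambda_n$ is compact. By Lemma \ref{l:forbid}, $\Phi$ and $\nabla\Phi$ are $O(\sigma_i)$ along the approximating geodesics. Hence $\Lambda_n$ is a union of simple geodesics of the smooth metric $F_n$, and none of them has a position in $\Omega_{r^{3/2}}$.

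\begin{Lem}\label{l:hyp}
For $n$ large, no geodesic in $\Lambda_n$ has a nonzero bounded Jacobi field in the metric $F_n$.
\end{Lem}

\begin{proof}
Suppose that $\gamma_n\subset\Lambda_n$ has one for infinitely many $n$. By Lemma \ref{l:limit}(2), after choosing origins and a subsequence, $\gamma_n$ converges to a simple geodesic $\gamma$ of $F$. Its kicks converge to a point potential $c$ such that $Q_c$ has a nonzero bounded solution. By Lemma \ref{l:kicks}(2) and \eqref{e:cells}, $c$ is an $\cR$-marking.

By the definition of $\Lambda_n$, there is a stable simple geodesic $\tilde\gamma_n$ of some $F_{n,\ell,\sigma}$ that is within $1/n$ of $\gamma_n$ on $[-n,n]$. We may take it so close that the numbers $c^G$ for the two geodesics differ by less than $1/n$ on that interval. Then $\tilde\gamma_n$ also converges to $\gamma$. By Lemma \ref{l:kicks}(1), its kicks converge along a subsequence to a potential $\tilde c\le c$. By Lemma \ref{l:limit}(1),
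\[
Q_c\ge Q_{\tilde c}\ge0\,.
\]
So $\gamma$, marked by $c$, is critical. This contradicts Proposition \ref{p:rule}(1).
\end{proof}

\begin{proof}
(of Theorem \ref{t:dense}).
Fix $n$ so large that Lemmas \ref{l:forbid} and \ref{l:hyp} apply. By Lemma \ref{l:dim} below, the positions of the geodesics in $\Lambda_n$ form a set of Hausdorff dimension zero. For each of the finitely many sides, $d$ is a Lipschitz function on $\{y\in\operatorname{supp}\chi_D\}$, so it maps these positions to a null set. Choose $\ell\in[r^{3/2},2r^{3/2}]$ such that $-\ell$ lies in none of these null sets.

We claim that, for $\sigma$ small, no stable simple geodesic of $F_{n,\ell,\sigma}$ has a position in the closure of $\Omega_\ell$. By Lemma \ref{l:forbid}, such a position would satisfy $-\ell\le d\le-\ell+\sigma$ for some side. If this happened for a sequence $\sigma\to0$, then in the limit we would get a geodesic in $\Lambda_n$ with a position on the curve $d=-\ell$. That is excluded by the choice of $\ell$.

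Fix such a $\sigma$, and let $\gamma$ be a stable simple geodesic of $F_{n,\ell,\sigma}$. By the claim, $F_n$ and all the metrics $F_{n,\ell,\sigma'}$ agree near the orbit of $\gamma$. So $\gamma$ is a stable simple geodesic for every $\sigma'$, and hence lies in $\Lambda_n$. Its Jacobi fields are those of $F_n$, and by Lemma \ref{l:hyp} none is bounded and nonzero. Thus $F_{n,\ell,\sigma}$ satisfies (J). Its $C^2$ distance from $F$ is at most a fixed multiple of $b$, and the theorem follows.
\end{proof}

\begin{Rem}\label{r:riem}
The freedom to leave the Riemannian class is used only in the definition of $F[G,\Phi]$. There the kick is prescribed as a function on the two-dimensional space of nearby geodesics, oscillating at an arbitrarily fine scale. For a Riemannian perturbation, the kick is essentially the integral of the change in curvature along the geodesic, and this integration smooths out such oscillations. A Riemannian version of Theorem \ref{t:dense} would therefore seem to need a different construction. By Theorem \ref{t:open}, the density of (J) is all that would have to be shown.
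\end{Rem}

\appendix

\section{Simple geodesics of a bumpy metric}

\begin{Lem}\label{l:holes}
If the metric is bumpy, then $\cS$ has empty interior in $Y$. Hence $\cS\cap\Sigma$ is nowhere dense in $\Sigma$.
\end{Lem}

\begin{proof}
Suppose that $O\subset\cS$ is open and nonempty. There are only countably many simple closed geodesics. By Poincar\'e recurrence, almost every $v\in O$ is recurrent and has its base point on none of them. By Lemma \ref{l:once}, the geodesic through such a $v$ is stable. So $O\subset\cS_0$. Fix such a $v$, with base point $p$.

Along any stable geodesic, let $J$ be the Jacobi field with $J(0)=0$ and $w(0)=1$. We claim that $|J(t)|\ge1/C$ for $t\ge2$, with $C$ uniform. Let $\phi$ equal $J$ on $[0,t]$, go linearly to zero on $[t,t+1]$, and vanish elsewhere. By \eqref{e:ric}, $Q(\phi)\le CJ(t)^2$. For a fixed test function $\psi$ supported in $(-1,1)$ with $\psi(0)=1$, we have $Q(\phi,\psi)=-1$. The claim now follows from the Cauchy--Schwarz inequality.

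Let $\gamma_s$, $|s|\le s_0$, be the geodesics from $p$ with initial data in a short interval of directions about $v$ that lies in $O$. By the claim, the differential of $(s,t)\mapsto\gamma_s(t)$ has a uniformly bounded inverse for $t\ge2$. By lifting paths, the image of $[-s_0,s_0]\times[t-1,t+1]$ contains a ball of fixed radius about $\gamma_0(t)$, for every $t\ge3$. Since $v$ is recurrent, this ball contains $p$ for some large $t$. So some $\gamma_s$ returns to $p$. Being simple, it must be closed, and this contradicts the choice of $p$.
\end{proof}

\section{Dimension of nondegenerate sets of simple geodesics}

The following combines the counting argument of Birman and Series \cite{BS} with a standard expansion estimate; cf.\ \cite{Mac}, \cite{Fa}.

\begin{Lem}\label{l:dim}
For a smooth metric, let $\Lambda\subset\cS$ be compact and invariant. Suppose that no geodesic in $\Lambda$ has a nonzero bounded Jacobi field. Then $\Lambda$ meets every disk transverse to the flow in a set of Hausdorff dimension zero. The number of closed geodesics in $\Lambda$ of length at most $L$ is bounded by a polynomial in $L$.
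\end{Lem}

\begin{proof}
By compactness there is a $T_1$ such that every Jacobi field along $\Lambda$ satisfies
\[
\max_{|t|\le T_1}|(u,w)(t)|\ge3\,|(u,w)(0)|\,.
\]
Let $\gamma\subset\Lambda$, and let $\tilde\gamma$ be a geodesic that is a small graph over $\gamma|_{[-T,T]}$. Let $e(t)$ be the distance between the two orbits at time $t$, measured transversally to the flow. By linearization there is an $\eta>0$ such that, if $e\le\eta$ on $[-T,T]$, then
\[
e(t)\le\tfrac12\max_{|s-t|\le T_1}e(s)\qquad\text{for }|t|\le T-T_1\,.
\]
Iterating this gives
\begin{equation}\label{e:exp}
e(0)\le\eta\,2^{-\lfloor T/T_1\rfloor}\,.
\end{equation}

The closed geodesics in $\Lambda$ are nondegenerate, so there are only countably many. Choose a countable family of geodesics that is dense in $\Lambda$ and includes them. Triangulate $M$ by small geodesic triangles whose vertices lie on none of these geodesics. We take the triangles so small that two geodesic arcs running through the same sequence of triangles satisfy $e\le\eta$, except within unit distance of their ends.

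For a geodesic $\gamma$ in the family, consider the part of $\gamma|_{[-T,T]}$ between its first and last crossings of an edge. It is made up of $O(T)$ segments, each joining two different edges of a triangle. If the arc is embedded, then these segments are disjoint. Its sequence of triangles, with the one at time $0$ marked, is then determined by the following data:
\begin{itemize}
\item the number of segments joining each pair of edges in each triangle;
\item the places of the two endpoints and of the marked segment among these segments;
\item the orientation.
\end{itemize}
If the arc is not embedded, then $\gamma$ is closed. We then use the same data for one period, together with the numbers of segments before and after time $0$. In both cases the data consist of a bounded number of integers of size $O(T)$. So the number of marked sequences is bounded by a polynomial in $T$.

By \eqref{e:exp} and density, the intersection of $\Lambda$ with a transverse disk is covered by polynomially many sets whose diameters are exponentially small in $T$. Hence it has Hausdorff dimension zero. Finally, two closed geodesics in $\Lambda$ with the same cyclic sequence of triangles coincide, by \eqref{e:exp} with $T\to\infty$. This gives the last assertion.
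\end{proof}

\end{document}
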